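\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathsf L}
\newcommand{\DD}{\mathsf D}
\newcommand{\GG}{\mathsf G}
\newcommand{\ee}{\mathsf e}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\rp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dist}{dist}
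\title[The conformal Einstein-Dirac system on spheres]
{Nonperturbative existence for the conformal Einstein-Dirac system on round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the conformal Einstein-Dirac system on $S^m$, $m\geq3$,
for coupling coefficients $K$ that need not be close to a constant.
On $S^3$, every positive Morse function satisfying the Bahri-Coron
conditions admits a solution. The same holds in every dimension
when the critical points of $K$ have order between $m-2$ and $m$.
For Morse functions and $m\geq4$, it holds when
$\max K/\min K\leq2^{1/(2m-4)}$. The proofs rest on a pointwise
bound for the spinor, which leads to a classification of the
constant-coupling solutions belonging to the lowest
$2^{\lfloor m/2\rfloor}$ positive Dirac eigenvalues. We also remove
the genericity assumption from the perturbative orbit counts of
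Xu, Xu and Yang.
\end{abstract}
\maketitle

\section{Introduction}

Fix $m\geq3$ and let $g$ be the metric of constant curvature one on
$S^m$. We denote by $D_g$ the Dirac operator, by
$N=2^{\lfloor m/2\rfloor}$ the rank of the complex spinor bundle, and
by $L_g=-\Delta_g+m(m-2)/4$ the conformal Laplacian. Given a positive
function $K\in C^2(S^m)$, we look for classical solutions of
\begin{equation}\label{system}
\left\{\begin{aligned}
&L_gv=\frac{K}{m-2}\,v^{(4-m)/(m-2)}|\psi|^2,\\
&D_g\psi=Kv^{2/(m-2)}\psi,
\end{aligned}\right.\qquad v>0.
\end{equation}

The case of constant $K$ was treated by Maalaoui and Martino on closed
manifolds of dimensions three and four \cite{MM19,MM26}, and the ground
states on $S^3$ were classified by Borrelli and Maalaoui \cite{BM}.
For $K=1+\eps k$, Guidi, Maalaoui and Martino \cite{GMM} found
solutions on $S^3$, and Xu, Xu and Yang \cite{XXY} did so in all
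dimensions. To recall the latter result, let $\Kcal$ consist of the
Morse functions $k\in C^2(S^m)$ such that $\Delta_gk\neq0$ on
$\Crit(k)$ and
\begin{equation}\label{count}
\sum_{P\in\Crit(k),\ \Delta_gk(P)<0}(-1)^{\ind(k,P)}\neq(-1)^m.
\end{equation}
By \cite[Theorem~1.1]{XXY}, for $k\in\Kcal$ there is a solution when
$0<|\eps|<\eps_0(k)$, and there are $N$ circle orbits of solutions if
$k$ also lies in a certain residual set. The threshold $\eps_0(k)$
comes from the implicit function theorem.

For the prescribed scalar curvature equation, no smallness is needed
on $S^3$, by the theorem of Bahri and Coron \cite{BC}; see also
\cite{SZ}. Li \cite{Li95} extended this to all dimensions under a
flatness condition, and Malchiodi and Mayer \cite{MaMa} treated pinched
Morse functions in high dimensions. These results depend on the
classification of positive bubbles. System \eqref{system} has
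nonstandard bubbles with $v>0$, and on $S^3$ they occur below twice the
ground state energy (Remark~\ref{excited}). For the single critical
Dirac equation in dimensions $m\geq3$, the corresponding difficulty
has been handled by staying close to the ground state level
\cite{LT,Xu}. Here we separate the bubbles by their Morse index, and
obtain counterparts of the three scalar results.

We make the following assumption on the critical points.
\begin{enumerate}
\item[(F)] For each $P\in\Crit(K)$ there are $\beta=\beta_P\in[2,m)$
and stereographic coordinates $x$ with origin $P$ in which
\[
\nabla\log K=\nabla H_P+o(|x|^{\beta-1}),\qquad
H_P(x)=\sum_{l=1}^mh_l|x_l|^\beta,\qquad h_l\neq0,\quad\sum_lh_l\neq0.
\]
\end{enumerate}
Let $\Ccal$ be the set of critical points with $\sum_lh_l<0$, and let
$n_j$ count those $P\in\Ccal$ for which exactly $j$ of the $h_l$ are
positive. The topological assumption is of the type used in \cite{Mal}.
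\begin{enumerate}
\item[(T)] There is no polynomial $R$ with nonnegative integer
coefficients such that
\[
\sum_{j=0}^{m-1}n_jt^j=1+(1+t)R(t).
\]
\end{enumerate}
A positive Morse function with nonzero Laplacian at its critical points
satisfies (F) with $\beta=2$. Taking $t=-1$ shows that \eqref{count}
then implies (T). Let $\omega_m$ be the volume of $S^m$, let
$C_m=m^{m-1}(m-2)^2/2^m$, and let $K_{\max},K_{\min}$ be the extreme
values of $K$.

\begin{theorem}[Existence]\label{main}
Let $m\geq3$, and let $K\in C^2(S^m)$ be positive and satisfy
\textup{(F)} and \textup{(T)}. Assume one of the following:
\begin{enumerate}
\item[(a)] $\beta_P>m-2$ for every $P\in\Crit(K)$;
\item[(b)] $K_{\max}/K_{\min}\leq2^{1/(2m-4)}$.
\end{enumerate}
Then \eqref{system} has a classical solution with
\begin{equation}\label{energy-bounds}
K_{\max}^{2-m}\leq\frac1{C_m\omega_m}\int_{S^m}Kv^{2/(m-2)}|\psi|^2\,
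d\mathrm{vol}_g\leq\Big(\frac{K_{\max}}{K_{\min}^2}\Big)^{m-2}.
\end{equation}
\end{theorem}

Condition (a) is automatic when $m=3$. Also, $\Kcal=-\Kcal$, because
$S^m$ has Euler characteristic $1+(-1)^m$. Hence we obtain the
following.

\begin{corollary}[The range of the coupling]\label{range}
On $S^3$, system \eqref{system} has a solution for every positive
$K\in\Kcal$. In particular, for $k\in\Kcal$ it has a solution for every
$\eps\neq0$ such that $K=1+\eps k$ is positive. For $m\geq4$, both
statements hold whenever $K$ satisfies \textup{(b)}.
\end{corollary}

Condition (T) cannot be omitted, since there is no solution for
$K=1+\eps x_{m+1}$ \cite[Corollary~6.2]{XXY}. We have not been able to
decide whether (b) can be omitted for Morse functions when $m\geq4$.
In those dimensions the scalar problem has blow-up at several points,
and its index count changes \cite{Li96,MaMa}.

For a solution of \eqref{system}, let $\nu$ be the number of
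eigenvalues $\mu\in(0,1)$ of
$D_g\chi=\mu Kv^{2/(m-2)}\chi$, counted with complex multiplicity.
We call the solution \emph{low} if $\nu<N$. The solutions of
Theorem~\ref{main} are low. For $K\equiv1$, we call a solution
\emph{standard} if it is a M\"obius image of a pair consisting of a
constant and a Killing spinor.

\begin{theorem}[Rigidity]\label{rigidity}
For $K\equiv1$, every low solution of \eqref{system} is standard.
\end{theorem}

No energy bound is assumed. We show that the metric $v^{4/(m-2)}g$ of
any solution obeys a sharp upper scalar curvature bound. The eigenvalue
comparison theorem of Qiu, Shi and Wu \cite{QSW} then applies.

Our last result returns to small $\eps$ and removes the residual set
from \cite[Theorem~1.1]{XXY}. The group $S^1$ acts on $\psi$ by constant
phases. For $m\equiv2,3,4\pmod8$, the group $S^3$ acts through the
quaternionic structure of the spinor bundle.

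\begin{theorem}[Orbit counts without genericity]\label{orbits}
Let $m\geq3$, $k\in\Kcal$ and $K=1+\eps k$. For all small $\eps\neq0$,
system \eqref{system} has at least $N$ distinct $S^1$ orbits of
solutions, and at least $N/2$ distinct $S^3$ orbits if
$m\equiv2,3,4\pmod8$. For these solutions $\psi$ has no zeros, and the
integral in \eqref{energy-bounds} is $C_m\omega_m+O(|\eps|)$.
\end{theorem}

The orbit counts and the absence of zeros are not claimed on the larger
range of Theorem~\ref{main}.

Section~\ref{sec:rigidity} proves the pointwise bound and
Theorem~\ref{rigidity}. Section~\ref{sec:blowup} describes the blow-up
of low solutions of a subcritical system. Section~\ref{sec:dual}
introduces a functional with finite Morse indices and finds its critical
points near a bubble. Theorems~\ref{main} and~\ref{orbits} are proved in
Section~\ref{sec:proofs}.

\section{A pointwise bound and rigidity}\label{sec:rigidity}

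\subsection{Normalization}
Put
\[
\alpha=\frac{m-2}2,\qquad a=\frac1\alpha,\qquad 2^*=2a+2=ma,\qquad
\LL=\frac{4}{m(m-2)}L_g,\qquad\DD=\frac2mD_g.
\]
From now on, integrals and norms on $S^m$ refer to the probability
measure $d\mathrm{vol}_g/\omega_m$, and $\rp{\cdot}{\cdot}$ is the real
inner product of spinors. Conformal identifications of spinor bundles
are suppressed. Set $v=Au$ and $\psi=(m-2)A\phi/\sqrt2$, where
$A=(m/2)^\alpha$. Then \eqref{system} is the case $\tau=0$ of
\begin{equation}\label{sub}
\LL u=Ku^{q-1}|\phi|^2,\qquad\DD\phi=Ku^q\phi,\qquad u>0,\qquad
q=a-\tau\in[a/2,a].
\end{equation}
Both fields are $C^2$ by Schauder theory. We call
\[
\Ecal=\int u\LL u=\int Ku^q|\phi|^2
\]
the energy; for $\tau=0$ it is the middle term of \eqref{energy-bounds}.
For $\tau=0$, multiplying $K$ by a constant $\kappa$ multiplies the
solutions by $\kappa^{-\alpha}$.

We define $\nu$ and low solutions of \eqref{sub} by means of the problem
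$\DD\chi=\mu V\chi$, $V=Ku^q$. Expansion in eigenspinors shows that
$\nu$ is the largest complex dimension of a subspace of $H^1$ on which
the conformally invariant form
\begin{equation}\label{form}
\int\big(V^{-1}|\DD\chi|^2-\rp{\DD\chi}{\chi}\big)
\end{equation}
is negative definite.

We use the sharp Sobolev inequality $\|u\|_{2^*}^2\leq\int u\LL u$.
Together with Hijazi's inequality \cite{Hij}, it gives
$|\mu|\,\|V\|_m\geq1$ for every eigenvalue of $\DD\chi=\mu V\chi$. Thus,
for continuous $V>0$,
\begin{equation}\label{hijazi}
Q(\zeta):=\int\rp{\DD^{-1}\zeta}{\zeta}\leq\|V\|_m\int V^{-1}|\zeta|^2.
\end{equation}
The Green function of $\LL$ has a positive lower bound, so
\begin{equation}\label{green}
\LL u\geq0\quad\Longrightarrow\quad\min u\geq c\int\LL u=c\int u.
\end{equation}

In stereographic coordinates $g=f_0^2\,dy^2$, with $f_0=2/(1+|y|^2)$.
The standard solutions $(u_z,\phi_z)$ are parametrized by
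$z=(s,\eta,\gamma)\in(0,\infty)\times\R^m\times S^{2N-1}$; see
\cite[Section~3.1]{XXY}. Here $\phi_z$ is linear in $\gamma$, and
\begin{equation}\label{standard}
u_z=\Big(\frac{s(1+|y|^2)}{s^2+|y-\eta|^2}\Big)^\alpha,\qquad
|\phi_z|^2=u_z^{a+2},\qquad
\int fu_z^{2^*}=\int_{\R^m}f(\eta+sy)\rho(y)\,dy,
\end{equation}
where $\rho=f_0^m/\omega_m$. Their energy is $1$.

\subsection{The spinor is dominated by the scalar}
The first part of the next proof is Hijazi's conformal change
\cite{Hij}, used pointwise.

\begin{lemma}\label{pointwise}
Every solution of \eqref{sub} satisfies
\[
|\phi|^2\leq\frac{a+2}{q+2}\,K_{\max}\,u^{q+2}.
\]
\end{lemma}

\begin{proof}
Let $V=Ku^q$ and $w=|\phi|^{2/(a+2)}$. On $\{\phi\neq0\}$ consider
$\bar g=w^{2a}g$. The conformal transform $\bar\phi$ of $\phi$ has unit
length and satisfies $D_{\bar g}\bar\phi=f\bar\phi$, with
$f=\frac m2Vw^{-a}$. Since $\rp{\nabla f\cdot\bar\phi}{\bar\phi}=0$, the
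Lichnerowicz formula gives
\[
f^2=\rp{D_{\bar g}^2\bar\phi}{\bar\phi}
=|\bar\nabla\bar\phi|^2+\tfrac14\Scal_{\bar g}
\geq\tfrac1mf^2+\tfrac14\Scal_{\bar g}.
\]
As $\Scal_{\bar g}=m(m-1)w^{-2a-1}\LL w$, this says that
$\LL w\leq V^2w$.

Put $\vartheta=(q+2)/(a+2)\leq1$. By concavity,
$\LL(u^\vartheta)\geq\vartheta u^{\vartheta-1}\LL u$. The function
$w/u^\vartheta$ has a positive maximum, and at a maximum point
\[
K^2u^{2q}\geq\frac{\LL w}{w}\geq\frac{\LL(u^\vartheta)}{u^\vartheta}
\geq\vartheta Ku^{q-2}|\phi|^2.
\]
Hence $(w/u^\vartheta)^{a+2}=|\phi|^2/u^{q+2}$ is at most
$K_{\max}/\vartheta$ there, and therefore everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
Let $\tilde g=u^{2a}g$ and $\tilde\DD=\frac2mD_{\tilde g}$. Then $\nu$
is the number of eigenvalues of $\tilde\DD$ in $(0,1)$. By the first
equation and Lemma~\ref{pointwise},
\[
\sigma:=\frac{\Scal_{\tilde g}}{m(m-1)}=\frac{|\phi|^2}{u^{a+2}}\in[0,1].
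\]
It is proved in \cite[Section~4]{QSW} that a conformally round metric
with $0\leq\sigma\leq1$ and $\sigma\not\equiv1$ has $\nu\geq N$. We
include a short verification. For a Killing spinor $\Xi$ of $g$ with
$\DD\Xi=\Xi$, the field $\chi=u^{a/2}\Xi$ is a twistor spinor of
$\tilde g$. Therefore $\tilde\DD^2\chi=\sigma\chi$
\cite[Appendix~A]{Gin}. Conformal covariance gives
$\tilde\DD\chi=u^{-a/2}(\Xi+a\nabla\log u\cdot\Xi)$, so that
$\rp{\tilde\DD\chi}{\chi}=|\Xi|^2$. For $\chi'=\chi+\tilde\DD\chi$ we
obtain
\[
|\tilde\DD\chi'|^2-\rp{\tilde\DD\chi'}{\chi'}
=-(1-\sigma)\big(|\Xi|^2+\sigma|\chi|^2\big).
\]
If $\sigma\not\equiv1$, the integral of the right side is negative for
every $\Xi\neq0$. These $\Xi$ fill a space of complex dimension $N$, so
$\nu\geq N$.

A low solution thus has $\sigma\equiv1$. By Obata's theorem \cite{Ob},
a M\"obius transformation makes $u\equiv1$. Then $|\phi|=1$ and
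$D_g\phi=\frac m2\phi$, so $\phi$ is a unit Killing spinor.
\end{proof}

\begin{remark}\label{excited}
On $S^3$ the bound $\nu<N$ is optimal. Take a unit spinor with
$\nabla_X\Xi=\frac12X\cdot\Xi$ and a unit Hopf field $Y$; compare
\cite{MS}. Then $D_g(Y\cdot\Xi)=(\frac12\pm2)Y\cdot\Xi$, and both signs
occur. With the upper sign, $(\sqrt{5/3},Y\cdot\Xi)$ is a nonstandard
solution with $\nu=2=N$ and $\Ecal=5/3$.
\end{remark}

\section{Blow-up of low solutions}\label{sec:blowup}

For $P\in\Crit(K)$, the number $\int_{\R^m}H_P\rho$ is finite, because
$\beta<m$, and has the sign of $\sum_lh_l$. For $P\in\Ccal$ we can
therefore define $s_P>0$ by
\begin{equation}\label{sP}
\beta s_P^\beta\int_{\R^m}H_P\rho=-\alpha.
\end{equation}

\begin{proposition}\label{blowup}
Let $K_{\max}=1$, and let $(u_i,\phi_i)$ be low solutions of \eqref{sub}
with $0<\tau_i\to0$ and $\Ecal_i\leq\Lambda$. After passing to a
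subsequence, the following hold.
\begin{enumerate}
\item[(i)] If $K\equiv1$, the solutions converge uniformly to a standard
solution with $z=(1,0,\gamma)$.
\item[(ii)] Suppose that $K$ satisfies \textup{(F)}, and that either
\textup{(a)} holds or $\Lambda<2$. Then either the solutions and their
energies converge to those of a low solution with $\tau=0$, or there is
$P\in\Ccal$ such that their conformal pullbacks under
$x=\tau_i^{1/\beta}y$, in the coordinates of \textup{(F)}, converge
uniformly on $S^m$ to $K(P)^{-\alpha}(u_z,\phi_z)$ with
$z=(s_P,0,\gamma)$.
\end{enumerate}
\end{proposition}

The proof occupies this section. Lemma~\ref{pointwise} lets us follow
the scalar strategy of \cite{SZ,Li95}, which compares a local Pohozaev
identity with the regular part of a harmonic limit. We omit the index
$i$ and pass to subsequences freely. Constants are independent of $i$,
and $f\asymp f'$ means $cf'\leq f\leq Cf'$.

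\subsection{Pohozaev identities}
In any stereographic coordinates put $U=f_0^\alpha u$,
$\Phi=f_0^{(m-1)/2}\phi$, $\tilde K=Kf_0^{\alpha\tau}$ and
$c_m=m(m-2)/4$. With Euclidean operators,
\[
-\Delta U=c_m\tilde KU^{q-1}|\Phi|^2,\qquad
\tfrac2mD\Phi=\tilde KU^q\Phi.
\]
Define $\ee=\tilde KU^q|\Phi|^2$ and
\[
\mathsf T_{jl}=\frac q{c_m}\Big(\partial_jU\partial_lU
-\frac12|\nabla U|^2\delta_{jl}\Big)
+\frac2m\rp{e_j\cdot\partial_l\Phi}{\Phi}.
\]
The two summands have divergences $-\tilde K\partial_l(U^q)|\Phi|^2$
and $\partial_l(\tilde KU^q)|\Phi|^2$. Hence
\[
\partial_j\mathsf T_{jl}=\ee\,\partial_l\log\tilde K,\qquad
\operatorname{tr}\mathsf T
=\alpha\tau\ee-\frac{q\alpha}{c_m}\operatorname{div}(U\nabla U).
\]
With $n$ the outer normal of $B_r=\{|x|<r\}$, it follows that
\begin{align}
\int_{B_r}\Big(\partial_l\log K-\frac{2\alpha\tau x_l}{1+|x|^2}\Big)\ee
&=\int_{\partial B_r}\mathsf T_{jl}n_j,\label{translation}\\
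\int_{B_r}\Big(x\cdot\nabla\log K+\alpha\tau\frac{1-|x|^2}{1+|x|^2}\Big)\ee
&=\int_{\partial B_r}\Big(r\mathsf T_{jl}n_jn_l
+\frac{q\alpha}{c_m}U\partial_nU\Big).\label{dilation}
\end{align}
For a fixed solution the right sides tend to zero as $r\to\infty$,
since the fields are regular at the pole.

\subsection{The first bubble and its neck}
Let $M=\max u$. Lemma~\ref{pointwise} gives
\begin{equation}\label{scalar-ineq}
0\leq\LL u\leq(1+o(1))u^{2q+1}.
\end{equation}
Integration shows that $M\geq c$. Interior estimates on balls of radius
$cM^{-q}$ give $|\nabla u|\leq CM^{q+1}$, so $u\geq M/2$ on such a ball.
Thus $\Ecal^{2^*/2}\geq\int u^{2^*}\geq cM^{m\tau}$. This proves
$M^\tau\leq C$ and $\Ecal\geq c$. By \eqref{green},
$\min u\geq c\Ecal/M$. Consequently $u^\tau\asymp1$, and we have the
conformally invariant bounds
\begin{equation}\label{invariant}
0\leq\LL u\leq Cu^{2a+1},\qquad|\phi|^2\leq Cu^{a+2},\qquad
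|\DD\phi|\leq Cu^a|\phi|.
\end{equation}
If $M$ stays bounded, the solutions converge in $C^1$ to a solution with
$\tau=0$, which is low by \eqref{form}.

Assume now that $M\to\infty$. Center the coordinates at a maximum point
$x_*$ of $u$, and set $\lambda=M^{-a}$. By \eqref{invariant} and the
strong maximum principle, the rescaled fields
$\lambda^\alpha U(\lambda y)$ and $\lambda^{(m-1)/2}\Phi(\lambda y)$
converge locally in $C^1\times C^0$, and the scalar limit is positive
with maximum at $0$. The limit solves the critical system with the
constant coefficient $\kappa=\lim K(x_*)M^{-\tau}\in(0,1]$.

Transfer this limit to the sphere. Its scalar component belongs to
$H^1$, and \eqref{invariant} holds. By the Brezis-Kato theorem
\cite{BK} and \eqref{green}, the scalar is bounded above and away from
zero. The spinor is then bounded, so the limit extends smoothly across
the pole. It is low: a point has zero $H^1$ capacity, so an
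$N$-dimensional negative space for \eqref{form} could be chosen with
compact support in $\R^m$, and would remain negative for large $i$.
By Theorem~\ref{rigidity}, the limit is $\kappa^{-\alpha}$ times a
standard solution with $\eta=0$. Its energy is $\kappa^{2-m}\geq1$.

On the cylinder $\R\times S^{m-1}$, with $t=\log|x|$, put
\[
W=|x|^\alpha U=(\cosh t)^{-\alpha}u,\qquad F=-\Delta W+\alpha^2W.
\]
Then $0\leq F\leq CW^{2a+1}$. A bar will denote the average over
$S^{m-1}$. Fix a small $\delta_0>0$ and then a large $R$, and set
$t_0=\log(R\lambda)$. By the convergence just proved, on each interval
$[t_0-1,t_0+l]$ of fixed length we eventually have $W<\delta_0$ and
$\partial_tW<0$. Let $t_2\in(t_0,\infty]$ be the first time after $t_0$
at which $\max W(t,\cdot)=\delta_0$. On $[t_0,t_2-1]$, Harnack's
inequality gives $W\asymp\bar W$ and
\[
\bar W''=(\alpha^2-\varpi)\bar W,\qquad
0\leq\varpi\leq C\bar W^{2a}\leq\tfrac34\alpha^2.
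\]
In particular, $\bar W$ is convex there. Let $[t_0,t_1]$ be the maximal
initial subinterval on which $\bar W'\leq0$. Then $t_1-t_0\to\infty$.
If $t_2=\infty$, then $t_1=\infty$, because $\bar W(t)\to0$ as
$t\to\infty$.

On $[t_0,t_1]$ the function $f=\frac\alpha2\bar W-\bar W'$ satisfies
$f'\leq-\frac\alpha2f$. Hence $\bar W\leq Ce^{-\alpha(t-t_0)/2}$ and
$\int_{t_0}^{t_1}\varpi\leq C$. Put $A_\pm=\alpha\bar W\pm\bar W'$. Since
$A_-'=-\alpha A_-+\varpi\bar W$ and $0\leq\alpha\bar W\leq A_-$,
Gronwall's inequality gives
\begin{equation}\label{Aminus}
A_-(t)\asymp\lambda^\alpha e^{-\alpha t}\qquad(t_0\leq t\leq t_1).
\end{equation}
With $r=e^{t_1}\in(0,\infty]$, we conclude that
\begin{equation}\label{decay}
U\leq\frac{C\lambda^\alpha}{(\lambda+|x|)^{m-2}},\qquad
\ee\leq\frac{C\lambda^m}{(\lambda+|x|)^{2m}}\qquad\text{on }B_r.
\end{equation}
Thus the terms containing $\tau$ on the left of \eqref{translation}
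and \eqref{dilation} are, respectively, $O(\tau\lambda)$ and
$(\alpha+o(1))\tau\int_{B_r}\ee\asymp\tau$.

Suppose that (F) holds. Let $P$ be a critical point nearest to $x_*$,
let $d$ be their distance, and put $\beta=\beta_P$. Then
$|\nabla\log K|\leq C(d+|x|)^{\beta-1}$, and \eqref{decay} gives
\begin{equation}\label{moment}
\int_{B_r}|x|\,|\nabla\log K|\,\ee\leq C\lambda(d+\lambda)^{\beta-1}.
\end{equation}
If $d/\lambda\to\infty$, then $d^{1-\beta}(\nabla\log K)(\lambda y)$
converges locally uniformly to a nonzero constant vector. Indeed, this
is clear when $d\geq c$, and when $d\to0$ it follows from the homogeneity
of $\nabla H_P$, which vanishes only at $0$. By dominated convergence,
\begin{equation}\label{far}
d/\lambda\to\infty\quad\Longrightarrow\quad
d^{\beta-1}\leq C\Big|\int_{B_r}\ee\,\nabla\log K\Big|.
\end{equation}

\subsection{Exclusion of a second bubble}

\begin{lemma}\label{single}
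In both cases of Proposition~\ref{blowup}, $t_2=\infty$ for large $i$.
\end{lemma}

\begin{proof}
Suppose that $t_2<\infty$, and put $\mu=(\lambda/r)^\alpha\to0$.
Small-energy regularity for $0\leq F\leq CW^{2a+1}$ and the definition
of $t_2$ give
\begin{equation}\label{second}
\int_{|t-t_2|<1/2}W^{2^*}\geq c.
\end{equation}

First let $\Lambda<2$. Take a cutoff $\chi(t)$ equal to $0$ for
$t\leq t_1-1$ and to $1$ for $t\geq t_1$. Between these times
$W=O(\mu)$. By \eqref{scalar-ineq},
\[
E:=\int\chi u\,\LL(\chi u)=\int\chi^2u\LL u+o(1)
\leq\int(\chi u)^{2^*}+o(1)\leq E^{2^*/2}+o(1).
\]
Since $E\geq c$ by \eqref{second}, we get $E\geq1-o(1)$. The region
$t<t_1-1$ contains the first bubble and also carries energy at least
$1-o(1)$. This contradicts $\Lambda<2$.

Now assume (a) or $K\equiv1$. We first prove that
\begin{equation}\label{interaction}
r\leq C,\qquad A_+(t_1)\geq c\mu.
\end{equation}
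The equation $A_+'=\alpha A_+-\bar F$ and the decay at $t=\infty$ give
\begin{equation}\label{Aplus}
A_+(t)=\int_t^\infty e^{\alpha(t-t')}\bar F(t')\,dt'.
\end{equation}
On the strip $\Omega=\{|t-t_2|<1\}$, the bound $u\leq M$ implies
$W\leq Z:=C\lambda^{-\alpha}e^{-\alpha|t_2|}$. In particular
$Z\geq\delta_0$. We claim that $A_+(t_2-1)\geq c/Z$.

If $\bar W(t_2-1)\geq c$, then $t_1<t_2-1$, since $\bar W(t_1)\to0$.
Thus $\bar W'(t_2-1)\geq0$, and the claim follows. Otherwise
$\bar W(t_2-1)\to0$. As $U$ is superharmonic, $e^{-\alpha t}\bar W$ is
nonincreasing. So $W\to0$ in $L^1(\Omega)$, and also in $L^2(\Omega)$ by
the $L^{2^*}$ bound. Test the equation of $W$ with $\chi^2W$, where
$\chi$ is a cutoff in $\Omega$ equal to $1$ for $|t-t_2|<1/2$. The
Sobolev inequality and \eqref{second} yield $\int_\Omega WF\geq c$.
Hence $\int_\Omega F\geq c/Z$, and \eqref{Aplus} proves the claim.

By \eqref{Aplus}, \eqref{Aminus} and $\bar W'(t_1)\leq0$, we now have
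\[
c\lambda^\alpha e^{\alpha(t_1-t_2+|t_2|)}\leq A_+(t_1)\leq A_-(t_1)
\asymp\lambda^\alpha e^{-\alpha t_1}=\mu.
\]
This gives $t_1\leq C$. If $t_1=t_2-1$, the left side is at least
$c\mu$. If $t_1<t_2-1$, then $\bar W'(t_1)=0$ and $A_+(t_1)=A_-(t_1)$.
This proves \eqref{interaction}.

By \eqref{decay}, Harnack's inequality and B\^ocher's theorem,
\[
\mu^{-1}r^\alpha U(ry)\longrightarrow B|y|^{2-m}+\mathfrak h(y)
\quad\text{in }C^1_{\rm loc}(B_2\setminus\{0\}),
\]
where $\mathfrak h$ is harmonic on $B_2$. Taking averages gives
\[
2\alpha B=\lim A_-(t_1)/\mu>0,\qquad
2\alpha\mathfrak h(0)=\lim A_+(t_1)/\mu>0.
\]
Near $|y|=1$, the spinor $r^{(m-1)/2}\Phi(ry)$ is $O(\mu^{1+a/2})$ by
\eqref{invariant}. It solves a Dirac equation whose potential is bounded
in $C^1$, so its gradient obeys the same bound. The spinorial part of
the right side of \eqref{dilation} is therefore $o(\mu^2)$. The scalar
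part is
\[
-\frac{2q\alpha^2}{c_m}\,\omega_{m-1}B\,\mathfrak h(0)\,\mu^2+o(\mu^2).
\]
Indeed, for the harmonic limit the boundary integral does not depend on
the radius, and can be evaluated as the radius tends to zero. Similarly,
the right side of \eqref{translation} is $O(\mu^2/r)$. We obtain
\[
c(\mu^2+\tau)\leq\int_{B_r}|x|\,|\nabla\log K|\,\ee,\qquad
\Big|\int_{B_r}\ee\,\nabla\log K\Big|\leq C\Big(\frac{\mu^2}r+\tau\lambda\Big).
\]
The first inequality is impossible when $K\equiv1$. Under (a), use
\eqref{moment}. If $d/\lambda$ is bounded, it gives
$\mu^2\leq C\lambda^\beta$. This is impossible, because
$\mu^2\geq c\lambda^{m-2}$ and $\beta>m-2$. If $d/\lambda\to\infty$,
then \eqref{far} gives
$\mu^2+\tau\leq C(\mu^2\lambda/r+\tau\lambda^2)$, which is again
impossible.
\end{proof}

\subsection{Location and rate of concentration}

\begin{proof}[Proof of Proposition~\ref{blowup}]
If $M\to\infty$, then \eqref{decay} holds with $r=\infty$ by
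Lemma~\ref{single}, and the right sides of \eqref{translation} and
\eqref{dilation} vanish.

For $K\equiv1$ this is impossible, as the left side of \eqref{dilation}
is at least $c\tau$. So $M$ is bounded and the limit is standard.
Identity \eqref{dilation}, with $r=\infty$ and arbitrary origin, says
that the measure $u\LL u\,d\mathrm{vol}_g$ has barycenter $0$ in
$\R^{m+1}$. A nonconstant $u_z$ is a strictly monotone function of a
linear coordinate, so the limit has $u_z\equiv1$. This proves (i).

In case (ii), suppose that $M\to\infty$ and $d/\lambda\to\infty$. Then
\eqref{translation} and \eqref{far} give $d^{\beta-1}\leq C\tau\lambda$,
while \eqref{dilation} and \eqref{moment} give
$\tau\leq C\lambda d^{\beta-1}$. These are incompatible, so
$d\leq C\lambda$.

By \eqref{decay} and \eqref{invariant}, the pullbacks under
$x=\lambda y$ converge uniformly on the whole sphere. Replacing our
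coordinates by those of (F) at $P$ changes these pullbacks by M\"obius
transformations in a compact set. In the new coordinates they therefore
converge uniformly to $\kappa^{-\alpha}(u_z,\phi_z)$ for some
$z=(s,\eta,\gamma)$. Divide \eqref{dilation} by $\lambda^\beta$ and
then \eqref{translation} by $\lambda^{\beta-1}$. Dominated convergence
gives
\[
\alpha\lim\frac\tau{\lambda^\beta}=-\beta\int_{\R^m}H_P(\eta+sy)\rho\,dy,
\qquad\int_{\R^m}\nabla H_P(\eta+sy)\rho\,dy=0.
\]
Each function $\eta_l\mapsto\int|\eta_l+sy_l|^\beta\rho$ is even and
strictly convex, so $\eta=0$. Since $\tau>0$ and $\int H_P\rho\neq0$,
it follows that $P\in\Ccal$ and $\tau/\lambda^\beta\to(s/s_P)^\beta$.
In particular $M^\tau\to1$ and $\kappa=K(P)$. Changing the scale from
$\lambda$ to $\tau^{1/\beta}$ proves (ii).
\end{proof}

\section{A dual functional and its local reduction}\label{sec:dual}

\subsection{The functional}
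We remove the strong indefiniteness of the Dirac action by a dual
variable, as is done for the critical Dirac equation in \cite{Iso}.
Fix a large $p>m$, and let $X=W^{2,p}\times L^{2p}$ be the space of
pairs $(u,\zeta)$ of a function and a spinor. For a positive coefficient
$b$ define
\begin{equation}\label{J}
J_{b,q}(u,\zeta)=\frac q2\int u\LL u+\int u^{-q}|\zeta|^2-\log Q(b\zeta)
\end{equation}
on the open subset of $X$ where $\min u>0$ and $Q(b\zeta)>0$. Its $L^2$
gradient is
\begin{equation}\label{gradient}
\Big(q\LL u-qu^{-q-1}|\zeta|^2,\ \
2u^{-q}\zeta-\frac{2}{Q(b\zeta)}\,b\,\DD^{-1}(b\zeta)\Big).
\end{equation}
Since $\DD^{-1}$ maps $L^p$ into $C^0$, this is a smooth function of
$(b,q,u,\zeta)\in L^{2p}\times\R\times X$ with values in
$L^p\times L^{2p}$. By H\"older's inequality, the Hessian extends to a
bounded form on $H^1\times L^2$ that depends continuously on the same
variables. Morse indices and nondegeneracy refer to this form.

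At a critical point, testing \eqref{gradient} gives
$\int u\LL u=\int u^{-q}|\zeta|^2=1$. For $b=\sqrt K$ and $Q=Q(b\zeta)$,
the pair
\begin{equation}\label{correspondence}
\big(Q^{-1/q}u,\ Q^{(q-2)/(2q)}b^{-1}u^{-q}\zeta\big)
\end{equation}
solves \eqref{sub}, and its energy satisfies
\begin{equation}\label{level}
J_{b,q}(u,\zeta)=1+\frac q2+\frac q2\log\Ecal.
\end{equation}

\begin{lemma}\label{index}
A critical point of $J_{\sqrt K,q}$ has Morse index at least $2\nu$.
In particular, if its index is at most $m$, then \eqref{correspondence}
is a low solution.
\end{lemma}

\begin{proof}
Let $V$ be the Dirac potential of the solution \eqref{correspondence}.
Take $\chi$ in the span of the eigenspinors of $\DD\chi=\mu V\chi$ with
$0<\mu<1$. As $V^{-1}b\zeta$ is an eigenspinor with $\mu=1$, we have
$\int\rp{b\zeta}{\chi}=0$. The Hessian in the direction
$(0,b^{-1}\DD\chi)$ is therefore $2/Q$ times \eqref{form}. It is
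negative definite on a space of real dimension $2\nu$. Finally,
$2N>m$.
\end{proof}

Put $\zeta_z=u_z^a\phi_z$ and $\Zcal=\{(u_z,\zeta_z)\}$. This is a
manifold of critical points of $J_{1,a}$ at the level $J_0=1+a/2$.
We identify its points with their parameters $z$.

\begin{lemma}\label{nondegeneracy}
For $b=1$, $q=a$ and $z\in\Zcal$, the linearization of \eqref{gradient}
is Fredholm of index zero with kernel $T_z\Zcal$. The Hessian is
coercive on the $L^2$-orthogonal complement of $T_z\Zcal$ in
$H^1\times L^2$.
\end{lemma}

\begin{proof}
Up to a compact operator, the linearization is triangular with
invertible diagonal entries $a\LL$ and $2u_z^{-a}$. By
\cite[Proposition~3.1]{XXY}, the linearization of \eqref{system} at a
standard solution has a kernel of real dimension $m+2N=\dim\Zcal$.
The differential of \eqref{correspondence} maps our kernel into that
one. It is injective there. Indeed, a kernel element
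$(\dot u,\dot\zeta)$ satisfies $\int u_z\LL\dot u=0$, by linearizing the
two tested equations. If its image is zero, then $\dot u$ is a multiple
of $u_z$, so that $\dot u$, $\dot Q$ and $\dot\zeta$ vanish in turn.
Thus the kernel is $T_z\Zcal$.

Write $E=\int u\LL u$ and $E'=\int u^{-a}|\zeta|^2$. By \eqref{hijazi}
and the Sobolev inequality, $Q(\zeta)\leq E^{a/2}E'$. Hence
$J_{1,a}\geq\frac a2(E-\log E)+E'-\log E'\geq J_0$, and the Hessian at
$z$ is nonnegative. It is a compact perturbation of a coercive form,
and its null vectors are smooth. The last assertion follows.
\end{proof}

The following regularity statement will be used twice.

\begin{lemma}\label{regularity}
Let $m'>m$, $q\in[a/2,a]$ and $|b|\leq C_0$. Let $S$ be the identity or
a heat operator $e^{t\Delta_g}$. Suppose that $u>0$ is continuous,
$\zeta\in L^2$, and
\begin{gather*}
\LL u=S(u^{-q-1}|\zeta|^2),\qquad
|\zeta|\leq C_0u^q\big(1+|\DD^{-1}(b\zeta)|\big),\\
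\|u\|_{H^1}+\|u^q\|_{m'}+\int u^{-q}|\zeta|^2\leq C_0,\qquad
Q(b\zeta)\geq C_0^{-1}.
\end{gather*}
Then $u$, $1/u$ and $\zeta$ are bounded in $L^\infty$ in terms of
$m$, $m'$ and $C_0$.
\end{lemma}

\begin{proof}
By H\"older's inequality $\zeta$ is bounded in $L^{2m/(m+1)}$, so
$\chi=\DD^{-1}(b\zeta)$ is bounded in $L^{2m/(m-1)}$. Moreover,
$|\DD\chi|\leq Cu^q(1+|\chi|)$. Each application of the elliptic
estimate lowers the reciprocal of the integrability exponent of $\chi$
by $1/m-1/m'$. Thus $\chi$ is bounded and $|\zeta|\leq Cu^q$.

By \eqref{hijazi}, $\|u^q\|_m\geq c$. With the $L^{m'}$ bound this gives
$\int u\geq c$, and \eqref{green} gives $u\geq c$. As $q\leq2$, we get
$u^{-q-1}|\zeta|^2\leq Cu$. Since $S$ is a contraction on every $L^l$,
we have $\|\LL u\|_l\leq C\|u\|_l$ for all $l$, and $u$ is bounded.
\end{proof}

\subsection{Critical points near one bubble}
Let $\GG=S^3$ if $m=3$, and let $\GG$ be trivial if $m\geq4$. For $m=3$,
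the group $\GG$ preserves $J_{b,q}$ and acts simply transitively on the
parameter $\gamma\in S^3$. For $m\geq4$ we remove the degeneracy in
$\gamma$ by a small additional term. The reduction is of the usual kind;
see \cite[Chapter~2]{AM} and \cite[Section~2]{XXY}.

\begin{lemma}\label{local}
Let $b_\tau$ be uniformly bounded positive continuous functions such
that $(b_\tau-1)/\tau\to\ell$ in $L^{2p/(2p-1)}$ as $\tau\downarrow0$.
Suppose that
\[
\Psi(s,\eta)=\int(\log u_z-2\ell)\,u_z^{2^*}
\]
has a nondegenerate critical point $(s_0,\eta_0)$ of index $j<m$. Put
\[
\mathcal S=\{\zeta_{(s_0,\eta_0,\gamma)}:\gamma\in S^{2N-1}\},\qquad
\Ocal_\delta=\{\zeta:\dist_{L^2}(\zeta,\mathcal S)\leq\delta\}.
\]
There are $\delta>0$ and a smooth bounded function $\theta$ on $L^2$,
supported in $\Ocal_{\delta/2}$ and equal to zero if $m=3$, with the
following properties.
\begin{enumerate}
\item[(i)] $Q\geq1/2$ on $\Ocal_\delta$, and
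$\nabla\theta(\zeta)=\theta_1(\zeta)\zeta+\theta_2(\zeta)$. Here
$0\leq\theta_1\leq C$, and $\theta_2$ takes values in a bounded subset
of a finite-dimensional space of smooth spinors.
\item[(ii)] For small $\tau>0$, the functional
$J_{b_\tau,a-\tau}+\tau\theta$ has exactly one critical $\GG$-orbit with
$\zeta\in\Ocal_\delta$ and Morse index at most $m$. It is nondegenerate
modulo $\GG$, its index is $j$, and its level tends to $J_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $b_0=1$. By interpolation, $b_\tau\to1$ in every $L^l$, $l<\infty$.

\emph{Step 1: compactness.} Let $\delta$ and $\theta$ satisfy (i).
Consider a sequence of critical points with $0\leq\tau\to0$ and
$\zeta\in\Ocal_\delta$. Then $Q(b_\tau\zeta)\geq1/4$ eventually, and
$\int u\LL u=\int u^{-q}|\zeta|^2=1+O(\tau)$. Testing the scalar
equation with $u^{q+1}$ gives $\|u^{(q+2)/2}\|_{H^1}\leq C\|\zeta\|_2$.
Since $(q+2)/q\geq m-1$, it follows that $u^q$ is bounded in
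$L^{m(m-1)/(m-2)}$. The spinor equation reads
\begin{equation}\label{forced}
(2u^{-q}+\tau\theta_1)\zeta
=\frac2{Q(b_\tau\zeta)}\,b_\tau\DD^{-1}(b_\tau\zeta)-\tau\theta_2.
\end{equation}
As $\theta_1\geq0$, Lemma~\ref{regularity} applies. Along a subsequence,
$u$ and $\DD^{-1}(b_\tau\zeta)$ converge uniformly. The two equations
then give convergence in $X$ to a critical point of $J_{1,a}$.

\emph{Step 2: choice of $\delta$ and $\theta$.} For small $\delta$,
every critical point of $J_{1,a}$ with $\zeta\in\Ocal_\delta$ lies in
$\Zcal$. Otherwise Step~1, with $\tau=0$ and $\delta\to0$, would give
critical points outside $\Zcal$ converging to some $(u,\zeta_z)$. The
equation $\LL u=u^{-a-1}|\zeta_z|^2$ has a unique positive solution, by
monotonicity, so $u=u_z$. But Lemma~\ref{nondegeneracy} and the implicit
function theorem show that all critical points near $z$ lie in $\Zcal$.

The map $z\mapsto\zeta_z$ is injective, and
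$\|\zeta_z\|_2^2=\int u_z^{2^*+a}\to\infty$ as $z$ leaves compact sets.
So $\Zcal_\delta=\{z:\zeta_z\in\Ocal_\delta\}$ is compact and shrinks to
$\{(s_0,\eta_0)\}\times S^{2N-1}$ as $\delta\to0$. Fix $\delta$ so small
that, in addition, $\Psi$ has no other critical points in
$\Zcal_\delta$.

For $m\geq4$, choose $\zeta_0\in\mathcal S$ and put
\[
\theta(\zeta)=\sigma\,\chi\big(\dist_{L^2}(\zeta,\mathcal S)^2\big)
\Big(\int\rp{\zeta}{\zeta_0}-C_1\Big).
\]
Here $\sigma>0$, the cutoff $\chi$ is nonincreasing, equals $1$ near $0$
and vanishes beyond $\delta^2/4$, and $C_1$ makes the last factor
negative on $\Ocal_\delta$. The set $\mathcal S$ is a round sphere in a
finite-dimensional space of smooth spinors. The gradient of the squared
distance is twice the difference between $\zeta$ and its nearest point
in $\mathcal S$, so (i) holds. On $\mathcal S$ the function $\theta$ is
a height function. For small $\sigma$, the function
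$\Psi+\theta(\zeta_z)$ therefore has exactly two critical points in
$\Zcal_\delta$. They are interior and nondegenerate, with indices $j$
and $j+2N-1$. Note that $2N-1>m$ for $m\geq4$. For $m=3$, the function
$\Psi$ has one critical point on $\Zcal_\delta/\GG$, which is
nondegenerate of index $j$.

\emph{Step 3: reduction.} Let $(b,q,\sigma')$ be near $(1,a,0)$ in
$L^{2p}\times\R^2$, and let $z$ be near $\Zcal_\delta$. By
Lemma~\ref{nondegeneracy}, there is a unique small $w\in X$, orthogonal
to $T_z\Zcal$ in $L^2$, such that the gradient of
$J_{b,q}+\sigma'\theta$ at $z+w$ lies in $T_z\Zcal$. It depends smoothly
on all parameters and vanishes at $(1,a,0)$. Let
$\mathcal R(b,q,\sigma',z)$ be the value of the functional at $z+w$.
Critical points near $\Zcal_\delta$ correspond bijectively to critical
points of $\mathcal R$ in $z$. At such a point, differentiation of the
equation for $w$ shows that the tangent space of the graph $\{z+w\}$ is
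orthogonal to $(T_z\Zcal)^\perp$ for the Hessian. On the latter space
the Hessian is still coercive. So the correspondence preserves index
and nullity.

The derivatives of $w$ in $(b,q,\sigma')$ are orthogonal to the gradient
and do not contribute to those of $\mathcal R$. In particular,
\[
\partial_b\mathcal R[\dot b]
=-\frac2{Q(b\zeta)}\int\dot b\,\rp{\zeta}{\DD^{-1}(b\zeta)},
\qquad(u,\zeta)=z+w.
\]
The factor multiplying $\dot b$ is a smooth function of the parameters
with values in $L^{2p}$, and equals $-2u_z^{2^*}$ at $(1,a,0)$. At that
point we also have $\partial_q\mathcal R=\frac12-\int u_z^{2^*}\log u_z$
and $\partial_{\sigma'}\mathcal R=\theta(\zeta_z)$. Integrate along the
segment from $(1,a,0)$ to $(b_\tau,a-\tau,\tau)$, and use the
convergence of $(b_\tau-1)/\tau$ in the dual of $L^{2p}$. This gives
\[
\tau^{-1}\big(\mathcal R(b_\tau,a-\tau,\tau,z)-J_0\big)
\longrightarrow\Psi+\theta(\zeta_z)-\tfrac12
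\]
in $C^2$ near $\Zcal_\delta$. By Steps~1 and~2, the reduction captures
every critical point with $\zeta\in\Ocal_\delta$ when $\tau$ is small.
This proves (ii).
\end{proof}

\section{Morse theory in low degrees and the main results}\label{sec:proofs}

In the first three subsections we prove Theorem~\ref{main}. By scaling,
assume that $K_{\max}=1$. For $\tau=0$, Lemma~\ref{pointwise} gives
$\Ecal\leq\int u^{2^*}\leq\Ecal^{2^*/2}$. Thus the lower bound in
\eqref{energy-bounds} holds for every solution. We suppose that
\begin{equation}\label{contrary}
\text{there is no low solution with $\tau=0$ and }
\Ecal\leq K_{\min}^{-2(m-2)},
\end{equation}
and we contradict (T).

Put $\Theta=-\log K_{\min}$. A minimum point of $K$ does not belong to
$\Ccal$, so we can choose levels such that
\begin{equation}\label{levels}
J_0+\max_{\Ccal}(-\log K)<\Lambda_1<\Lambda_2,\qquad
\Lambda_2+\Theta<\Lambda_3<\Lambda_4<J_0+2\Theta.
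\end{equation}
By \eqref{level}, there is $\Lambda<K_{\min}^{-2(m-2)}$ such that, for
small $\tau$, critical points at levels up to $\Lambda_4$ have
$\Ecal\leq\Lambda$. Under (b) we have $\Lambda<2$. So
Proposition~\ref{blowup} applies in both cases.

\subsection{The critical points of small index}
For $P\in\Ccal$, let $\varphi$ be the dilation $x=\lambda y$ in the
coordinates of (F), where now $\lambda=\tau^{1/\beta}$. Its conformal
factor is $\omega=\lambda(1+|y|^2)/(1+\lambda^2|y|^2)$. Put
\[
u^P=\omega^\alpha u\circ\varphi,\qquad
\zeta^P=\omega^{(m+\alpha q)/2}\varphi^*\zeta,\qquad
b_\tau=\Big(\frac{K\circ\varphi}{K(P)}\Big)^{1/2}
\Big(\frac\omega\lambda\Big)^{\alpha\tau/2}.
\]
The form $Q$ is invariant under
$\zeta\mapsto\omega^{(m+1)/2}\varphi^*\zeta$. Hence
\begin{equation}\label{recenter}
J_{\sqrt K,q}(u,\zeta)=J_{b_\tau,q}(u^P,\zeta^P)-\log K(P)
-\alpha\tau\log\lambda.
\end{equation}
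The functions $b_\tau$ are uniformly bounded, and
$|b_\tau-1|\leq C\tau(1+|y|^\beta)$. Since $\beta<m$, dominated
convergence verifies the hypothesis of Lemma~\ref{local} for large $p$,
with $2\ell=H_P+\alpha\log(1+|y|^2)$. By \eqref{standard},
\[
\Psi(s,\eta)=\text{const}-\alpha\log s-\int_{\R^m}H_P(\eta+sy)\rho\,dy.
\]
By \eqref{sP} and parity, $(s_P,0)$ is a critical point with diagonal
Hessian. The entry $\partial_s^2\Psi$ is positive, and
$\partial_{\eta_l}^2\Psi$ is a positive multiple of $-h_l$. The point is
thus nondegenerate, and its index is the number of positive $h_l$.

Let $\theta_P$ and $\Ocal^P$ be the function and the neighborhood given
by Lemma~\ref{local}. For small $\tau$ the conditions
$\zeta^P\in\Ocal^P$ are mutually exclusive. Indeed, such a $\zeta^P$ is
bounded in $L^2$ and has $Q(\zeta^P)\geq1/2$. So the integral of
$|\zeta|^{2m/(m+1)}$ is bounded below, while its part outside any fixed
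neighborhood of $P$ tends to zero.

We also apply Lemma~\ref{local} with $b_\tau=1$. Then $2^*\Psi$ is the
entropy $\int f\log f$ of the probability density $f=u_z^{2^*}$. It has
a minimum at $(1,0)$, where $f\equiv1$, with positive definite Hessian
$\int\dot f^2$. Let $\theta_0$ be the resulting function, and define
\[
I_K=J_{\sqrt K,q}+\tau\sum_{P\in\Ccal}\theta_P(\zeta^P),\qquad
I_1=J_{1,q}+\tau\theta_0.
\]
For small $\tau$ these functionals have the following property.
\begin{enumerate}
\item[($*$)] The critical points of index at most $m$ and level at most
$\Lambda_4$ form finitely many $\GG$-orbits, all nondegenerate and below
the level $\Lambda_1$. For $I_K$ there are $n_j$ orbits of index $j$ for
$j<m$, and none of index $m$. For $I_1$ there is one orbit, of index $0$.
\end{enumerate}
To see this, note that Lemma~\ref{local} and \eqref{recenter} account
for the critical points of $I_K$ with $\zeta^P\in\Ocal^P$ for some $P$.
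Any other one is a critical point of $J_{\sqrt K,q}$ with the same
index. Suppose that such points, with index at most $m$ and level at
most $\Lambda_4$, exist along a sequence $\tau\to0$. By
Lemma~\ref{index} they give low solutions. By \eqref{contrary}, the
second alternative of Proposition~\ref{blowup}(ii) holds. Formula
\eqref{correspondence} and the normalization
$\int u\LL u=\int u^{-q}|\zeta|^2=1$ then show that
$\zeta^P\to\zeta_{(s_P,0,\gamma)}$ in $L^2$. This contradicts
$\zeta^P\notin\Ocal^P$. For $I_1$ use Proposition~\ref{blowup}(i) in the
same way.

We now fix $\tau$ so that ($*$) holds and the added terms are much
smaller than the gaps in \eqref{levels}. Constants may depend on $\tau$
from here on.

\subsection{Passage to a Hilbert manifold}
Let $I$ be $I_K$ or $I_1$, with $b=\sqrt K$ or $b=1$ accordingly.
For $0<\epsilon<1$, take a smooth positive nonincreasing function
$\Gamma$ on $\R$ with $\Gamma(x)=x^{-q}$ for $x\geq\epsilon$. For $t>0$,
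put $S_t=e^{t\Delta_g}$. Define $I^t$ by replacing the term
$\int u^{-q}|\zeta|^2$ of $I$ with
\[
\int\Gamma(w)|\zeta|^2,\qquad w=S_tu.
\]
Since $S_t$ maps $H^1$ compactly into $C^0$, the functional $I^t$ is
smooth on the open set $\{Q(b\zeta)>0\}$ of $H^1\times L^2$.

\begin{lemma}\label{smoothing}
The functional $I^t$ is bounded below, has complete sublevel sets, and
satisfies the Palais-Smale condition. Its Hessians are compact
perturbations of coercive forms. If $\epsilon$ and then $t$ are
sufficiently small, $I_K^t$ and $I_1^t$ have property \textup{($*$)}.
\end{lemma}

\begin{proof}
Put $E=\int u\LL u$ and $E'=\int\Gamma(w)|\zeta|^2$. By \eqref{hijazi},
\begin{equation}\label{Qbound}
Q(b\zeta)\leq\big(\|\,|w|^q\|_m+\epsilon^q\big)E'\leq C(1+E)^{q/2}E'.
\end{equation}
Thus $I^t\geq\frac q2(E-\log(1+E))+E'-\log E'-C$. On a sublevel set,
$E$, $E'$ and $1/Q(b\zeta)$ are bounded independently of $t$ and
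$\epsilon$. In particular, sublevel sets are closed in $H^1\times L^2$.

For fixed $t$ and $\epsilon$, we have $\Gamma(w)\asymp1$ on a sublevel
set, which is therefore bounded. The derivative in $u$ is $q\LL u$ plus
a compact term. By Lemma~\ref{local}(i), the derivative in $\zeta$ is
$(2\Gamma(w)+f)\zeta$ plus a compact term, where $f\geq0$ ranges in a
compact set of continuous functions. This proves the Palais-Smale
condition and the assertion on the Hessians.

At a critical point of level at most $\Lambda_4$ we have
$q\LL w=-S_{2t}(\Gamma'(w)|\zeta|^2)\geq0$. For small $\epsilon$,
\eqref{Qbound} gives $\|w^q\|_m\geq c$. Also $w^q$ is bounded in
$L^{m'}$, where $m'=2^*/q>m$. Hence $\int w\geq c$, and \eqref{green}
gives $w\geq c$, independently of $t$ and $\epsilon$. Fix $\epsilon$
below this bound and below the minimum of $u$ on the orbits in ($*$).
The scalar equation becomes
\begin{equation}\label{smoothed}
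w=\LL^{-1}S_{2t}(w^{-q-1}|\zeta|^2),
\end{equation}
and the spinor equation is that of $I$ at $(w,\zeta)$.
Lemma~\ref{regularity} applies uniformly in $t$. Thus, as $t\to0$, the
pairs $(w,\zeta)$ subconverge uniformly to critical points of $I$, and
the levels converge. The Hessians converge in norm, since $S_t$ tends
to the inclusion in $\mathcal L(H^1,L^2)$. So critical points of $I^t$
with index at most $m$ can only approach the orbits in ($*$).

Finally, $\LL^{-1}S_{2t}\to\LL^{-1}$ in $\mathcal L(L^p,C^0)$. The system
formed by \eqref{smoothed} and the spinor equation is therefore a
$C^1$-small perturbation, in $C^0\times L^{2p}$, of the system for $t=0$.
At an orbit in ($*$) its linearization is invertible on a slice
transverse to the orbit. The implicit function theorem gives exactly
one nearby critical orbit of $I^t$. By convergence of the Hessians, it
is nondegenerate and has the same index.
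\end{proof}

\subsection{Comparison with constant coupling}
The idea of comparing sublevel sets with those of the constant
coefficient problem is taken from \cite{MaMa}. We need it only in
degrees below $m$.

\begin{proof}[Proof of Theorem~\ref{main}]
The group $\GG$ acts freely, so $I_K^t$ and $I_1^t$ descend to Hilbert
manifolds. We use the theorem of Marino and Prodi \cite{MP}: for a $C^2$
functional with the Palais-Smale condition and Fredholm Hessians, a
compact set of critical points can be replaced by finitely many
nondegenerate ones, by a perturbation that is arbitrarily small in
$C^2$, is supported arbitrarily near the set, and preserves the
Palais-Smale condition. Apply it to the critical points of index greater
than $m$ and level at most $\Lambda_4$. The new critical points still
have index greater than $m$. We obtain functions $F_K$ and $F_1$ that
satisfy ($*$) and are Morse up to a level above $\Lambda_3$. After a
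slight change, $\Lambda_1,\Lambda_2,\Lambda_3$ are regular values. Put
\[
\mathcal A=\{F_K\leq\Lambda_1\},\qquad
\mathcal B=\{F_1\leq\Lambda_2\},\qquad
\mathcal A'=\{F_K\leq\Lambda_3\}.
\]
By Morse theory \cite[Chapter~I]{Chang}, up to homotopy $\mathcal A'$ is
obtained from $\mathcal A$, and $\mathcal B$ from a point, by attaching
cells of dimension greater than $m$. Hence, for $j\leq m-1$ and rational
coefficients, $\tilde H_j(\mathcal A)\to\tilde H_j(\mathcal A')$ is
injective and $\tilde H_j(\mathcal B)=0$.

Since $K_{\min}\leq K\leq1$, definition \eqref{J} gives
\begin{gather*}
J_{1,q}(u,\sqrt K\zeta)\leq J_{\sqrt K,q}(u,\zeta),\qquad
J_{\sqrt K,q}\big(u,\sqrt{K_{\min}/K}\,\zeta\big)\leq J_{1,q}(u,\zeta)+\Theta,\\
J_{\sqrt K,q}(u,\sigma\zeta)\leq J_{\sqrt K,q}(u,\zeta)+\Theta
\qquad(\sqrt{K_{\min}}\leq\sigma\leq1).
\end{gather*}
These inequalities are unaffected by replacing $u^{-q}$ with
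$\Gamma(S_tu)$. They hold for $F_K$ and $F_1$ up to errors smaller than
the gaps in \eqref{levels}. The first two define maps
$\mathcal A\to\mathcal B\to\mathcal A'$. The third shows that the
composite is homotopic to the inclusion. Therefore
$\tilde H_j(\mathcal A)=0$ for $j\leq m-1$.

By ($*$), $\mathcal A$ has the homotopy type of a complex with $n_j$
cells of dimension $j$ for $j<m$, and no cell of dimension $m$. It is
nonempty, since a maximum point of $K$ contributes to $n_0$. Its
cellular sequence
\[
0\to\mathbb Q^{n_{m-1}}\to\cdots\to\mathbb Q^{n_0}\to\mathbb Q\to0
\]
is thus exact. Let $r_j$ be the rank of the map into $\mathbb Q^{n_j}$.
Then $\sum_jn_jt^j=1+(1+t)\sum_jr_jt^j$, contrary to (T). Hence
\eqref{contrary} is false, and the theorem follows.
\end{proof}

\subsection{Orbit counts}

\begin{proof}[Proof of Theorem~\ref{orbits}]
Let $\mathcal Q$ be $\mathbb{CP}^{n-1}$ with $n=N$, or
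$\mathbb{HP}^{n-1}$ with $n=N/2$, according to the group. In
stereographic coordinates with pole at a minimum of $k$, put
\[
T_k(s,\eta)=\int_{\R^m}k(\eta+sy)\rho\,dy,\qquad
(s,\eta)\in\mathcal P=(0,\infty)\times\R^m.
\]
We use two results of \cite{XXY}. By Lemma~4.1 there, $\Crit(T_k)$ is
compact and the total degree of $\nabla T_k$ is nonzero. By Sections~2,
3.3 and~4.3 there, on each compact part of $\mathcal P\times\mathcal Q$
there are functions $f_\eps$, tending to $T_k$ in $C^2$, whose distinct
critical points give distinct solution orbits with the asserted
positivity and energy. It remains to find $n$ critical points of
$f_\eps$.

The function $T_k$ is the Poisson integral of $k$ in hyperbolic
half-space. It is thus real analytic, and takes finitely many values on
the compact set $\Crit(T_k)$. So the set $\Sigma$ of critical points on
some one level has nonzero local degree. Let $B$ be a compact
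neighborhood of $\Sigma$ containing no other critical point. Then $B$
isolates $\Sigma$ for the negative gradient flow, because $T_k$ is
constant along every full orbit in $B$. The Euler characteristic of the
Conley index equals the local degree \cite{McC}. Hence the rational
cohomological index $CH^*(\Sigma)$ is nonzero.

For the flow of $T_k$ on $\mathcal P\times\mathcal Q$, the index in
$B\times\mathcal Q$ is $CH^*(\Sigma)\otimes H^*(\mathcal Q)$, as a module
over $H^*(\mathcal Q)=\mathbb Q[x]/(x^n)$. This module is invariant
under continuation \cite{Fl}. For small $\eps$ it is therefore also the
index in $B\times\mathcal Q$ of the negative gradient flow of $f_\eps$,
and $x^{n-1}$ acts nontrivially on it.

Suppose that $f_\eps$ has only $l<\infty$ critical points in
$B\times\mathcal Q$. They form a Morse decomposition. The class $x$ acts
as zero on the index of each point, since the point has a contractible
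isolating neighborhood. The exact sequences of the decomposition show
that $x^l$ acts as zero on the whole index. Thus $l\geq n$.
\end{proof}

\end{document}
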